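\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\fR{\mathbf{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\rF{\mathscr{F}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[An energy proof of maximal regularity for moments]
{An energy proof of the $L_p$-maximal regularity estimate for moments of solutions to second-order SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 35R60, 35B65}
\keywords{Maximal regularity, moment estimate, energy inequality}

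\begin{abstract}
We give an elementary proof of I.~Kim's theorem on the equation
$$
du=\big(a^{ij}(\omega,t)u_{x^ix^j}+f\big)\,dt+g^k\,dw^k_t,\qquad u(0,\cdot)=0,
$$
with bounded, uniformly elliptic, random coefficients. The theorem asserts unique solvability, together with a bound for $u_{xx}$ in terms of $f$ and $g_x$, in $L_p((0,T)\times\fR^d;L_r(\Omega))$ for $2\le r\le p<\infty$. We derive it from two energy inequalities, using It\^o's formula, integration by parts, and a pointwise comparison of two Gaussian densities. The proof involves no singular integral theory, maximal functions, or interpolation, and it does not assume the classical case $p=r$.
\end{abstract}

\maketitle

\section{Introduction}

The model problem in the $L_p$-theory of second-order stochastic partial differential equations is
\begin{equation}\label{main eqn}
du=\big(a^{ij}(\omega,t)u_{x^ix^j}+f\big)\,dt+g^k\,dw^k_t,\quad t\in(0,T);\qquad u(0,\cdot)=0.
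\end{equation}
Krylov \cite{K96,K99} estimated $u_{xx}$ by $f$ and $g_x$ in $L_p(\Omega\times(0,T)\times\fR^d)$, $p\ge2$, by means of a parabolic Littlewood--Paley inequality. Later approaches use the $H^\infty$-calculus and $R$-boundedness (\cite{NVW}) or a Calder\'on--Zygmund theory for stochastic integrals (\cite{KK,LV}).

Kim \cite{Kim} separated the order $r$ of the moment from the space-time exponent $p$ and proved the estimate in $L_p((0,T)\times\fR^d;L_r(\Omega))$ for $2\le r\le p$. His proof starts from the deterministic and stochastic theorems for $p=r$. It reaches $p>r$ through two H\"ormander conditions, sharp function estimates, the theorems of Hardy--Littlewood and Fefferman--Stein, and a variant of Marcinkiewicz interpolation. As far as we recall, the extrapolation theory in Lorist's thesis \cite{L} also leads to moment estimates of this kind.

Here we prove Kim's theorem without any of these results. Write $a=cI+b$, where $c>0$ is a constant and $b$ is still elliptic, and put $v=u_{x^ix^j}$, $F=(f,g_{x^j})$. Transport $v(s)$ to a fixed later time $t$ by the diffusion with matrix $b$. As a function of $s$, the result solves a heat equation with the non-random operator $c\Delta$, so an energy inequality bounds $v(t)$ by an integral over $s<t$. For any $\lambda>0$, the integrand is at most $\lambda^{-2}$ times the rate at which the \emph{pair} $(v(s),\lambda F(s))$ dissipates energy under the diffusion. The total dissipation over $t>s$ is controlled by the initial energy. Exchanging the integrals in $s$ and $t$ therefore gives
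$$
\|v\|^p\le N\lambda^{-2}\big(\|v\|^p+\lambda^p\|F\|^p\big),
$$
and it remains to take $\lambda$ large. This one computation treats both $f$ and $g$, and it includes the case $p=r$.

We have not seen this argument elsewhere, but its ingredients have precedents. Energy estimates in $L_p$ by It\^o's formula are standard (cf.\ \cite{K10}), and we recall an elementary treatment of the stochastic heat equation by integration by parts in \cite{K08}. Dissipation of the $L_p$-norm along a semigroup is the content of the Hardy--Stein identity (\cite{St,BBL}). Following a function of several solutions along the heat flow is the idea of the Bellman function method (\cite{PV}). Our use of $\lambda$ resembles the proofs of martingale inequalities by It\^o's formula (\cite{GS}). A Laplacian is split off from $a$, for a different argument, in \cite{KP}. The reduction to the two cases $g=0$ and $a=I$, $f=0$ is taken from \cite{K99,Kim}.

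The theorem is stated in Section 2. Section 3 records what we need about Gaussian kernels, and Section 4 contains the energy inequalities. We combine them in Section 5 and pass to general data in Section 6.

The following notation is used throughout.
\begin{itemize}
\item Repeated indices are summed. The gradient and Hessian in $x\in\fR^d$ are $u_x$ and $u_{xx}$, and $I$ is the identity matrix.
\item $|\cdot|$ is the Euclidean or $l_2$-norm, and $0^0=1$. An integral without limits is taken over $\fR^d$.
\item $N$ is a constant that may change from line to line. Unless stated otherwise, it depends only on $d,p,r,\kappa,K$. In particular, it does not depend on $T$ or on the number of components of a vector field.
\end{itemize}

\section{Setting and main results}

Let $(\Omega,\rF,P)$ be a complete probability space with a filtration $(\rF_t)$ whose members contain all null sets. Let $\cP$ be the predictable $\sigma$-algebra and $w^1,w^2,\dots$ independent $(\rF_t)$-Wiener processes. Fix $T\in(0,\infty)$ and $2\le r\le p<\infty$.

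For a scalar or vector field $h(\omega,x)$, set
$$
[h](x):=\big(\bE|h(x)|^r\big)^{1/r},\qquad \|h\|_{p,r}:=\big\|[h]\big\|_{L_p(\fR^d)}.
$$
As in \cite{Kim}, $\bL_{p,r}(T)$ is the space of jointly measurable fields $h(\omega,t,x)$ with
$$
\|h\|_{\bL}^p:=\int_0^T\|h(t)\|_{p,r}^p\,dt<\infty.
$$
For $n=1,2$, the Banach space $\bH^n_{p,r}(T)$ is defined by the norm $\|h\|_\bL+\sum_{|\alpha|=n}\|D^\alpha h\|_\bL$, with generalized derivatives in $x$. The $l_2$-valued versions are $\bL_{p,r}(T,l_2)$ and $\bH^n_{p,r}(T,l_2)$. A tilde marks the subspace of predictable, that is, $\cP\otimes\cB(\fR^d)$-measurable, fields.

\begin{definition}
A field $u\in\bH^2_{p,r}(T)$ is a solution to \eqref{main eqn} if it has a modification such that, for each $\varphi\in C_c^\infty(\fR^d)$, almost surely for all $t<T$,
\begin{equation}\label{weak}
(u(t),\varphi)=\int_0^t\big(a^{ij}u_{x^ix^j}+f,\varphi\big)\,ds+\int_0^t(g^k,\varphi)\,dw^k_s.
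\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{Kim}}]\label{main thm}
Let $a=(a^{ij}(\omega,t))$ be predictable and symmetric, with $\kappa I\le a\le KI$ for some $\kappa,K\in(0,\infty)$. For every $f\in\bL_{p,r}(T)$ and $g\in\tilde\bH^1_{p,r}(T,l_2)$, equation \eqref{main eqn} has exactly one solution $u\in\bH^2_{p,r}(T)$. It satisfies
\begin{align}
\|u\|_{\bH^2_{p,r}(T)}&\le N_1\big(\|f\|_\bL+\|g\|_{\bH^1_{p,r}(T,l_2)}\big),\label{est 1}\\
\|u_{xx}\|_\bL&\le N_2\big(\|f\|_\bL+\|g_x\|_\bL\big),\label{est 2}
\end{align}
with $N_1=N_1(d,p,r,\kappa,K,T)$ and $N_2=N_2(d,p,r,\kappa,K)$.
\end{theorem}

The theorem does not require $f$ or $u$ to be adapted. For predictable $f$ we also recover the application in \cite[Theorem 2.6]{Kim}. Remark \ref{rmk adapted} shows that predictability cannot be dropped there.

\begin{corollary}\label{cor}
If in addition $f$ is predictable, then $m:=\bE|u|^r$, $\partial_tm$, and $m_{xx}$ belong to $L_{p/r}((0,T)\times\fR^d)$, with norms at most
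$$
N(d,p,r,\kappa,K,T)\big(\|f\|_\bL+\|g\|_{\bH^1_{p,r}(T,l_2)}\big)^r.
$$
\end{corollary}

From now on we assume, without loss of generality, that $\kappa\le1\le K$, and we put $c:=\kappa/2$.

\section{A kernel comparison}

We call a jointly measurable field $h(\omega,t,x)$ or $h(\omega,x)$ with values in a Euclidean space \emph{regular} if it is smooth in $x$ and $(1+|x|)^nD^\alpha h$ is bounded in all variables, for every $n$ and $\alpha$.

Let $b(\omega,t)$ be measurable and symmetric, with $cI\le b\le KI$. For $0\le s<t\le T$, let $P^b_{s,t}$ be convolution with the Gaussian density
$$
\gamma_B(x):=(4\pi)^{-d/2}(\det B)^{-1/2}e^{-B^{-1}x\cdot x/4},\qquad B:=\int_s^tb(\rho)\,d\rho,
$$
and let $P^b_{s,s}$ be the identity. The Fourier multiplier of $P^b_{s,t}$ is $e^{-B\xi\cdot\xi}$. Hence these operators commute with derivatives and preserve regularity, uniformly in $s,t$. For regular $h(\omega,x)$, the field $P^b_{s,t}h$ is Lipschitz in $s$ and $t$, and almost everywhere
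\begin{equation}\label{flow}
\partial_tP^b_{s,t}h=b^{ij}(t)(P^b_{s,t}h)_{x^ix^j},\qquad
\partial_sP^b_{s,t}h=-b^{ij}(s)(P^b_{s,t}h)_{x^ix^j}.
\end{equation}

Since $c(t-s)I\le B\le K(t-s)I$, we have $\gamma_B\le(K/c)^{d/2}\gamma_{K(t-s)I}$. The latter kernel is non-random, so Minkowski's inequality gives
\begin{equation}\label{comparison}
[P^b_{s,t}h]\le(K/c)^{d/2}\,\gamma_{K(t-s)I}*[h].
\end{equation}

\section{Two energy inequalities}

For fields $y(\omega,x)$ and $h(\omega,x)$, define
$$
\cE(y,h):=\int[y]^{p-r}\,\bE\big(|y|^{r-2}|h|^2\big)\,dx.
$$
This quantity is quadratic in $h$. Because $2\le r\le p$, it is \emph{nondecreasing in both $|y|$ and $|h|$}. By H\"older's inequality,
\begin{equation}\label{holder}
\cE(y,h)\le\|y\|_{p,r}^{p-2}\|h\|_{p,r}^2.
\end{equation}

The first inequality concerns the heat equation with free terms.

\begin{lemma}\label{lem energy}
Let $\sigma\ge c$ be a constant and $t\le T$. Let $y$, $\phi=(\phi^1,\dots,\phi^d)$, and $\psi=(\psi^1,\dots,\psi^n)$ be regular fields on $[0,t]$, with $y$ scalar, such that for each $x$
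$$
dy=(\sigma\Delta y+\Div\phi)\,ds+\psi^k\,dw^k_s,\qquad y(0)=0.
$$
Assume that either $\psi=0$ or all three fields are predictable. Then
$$
\|y(t)\|_{p,r}^p\le N\int_0^t\cE\big(y(s),(\phi(s),\psi(s))\big)\,ds.
$$
\end{lemma}

\begin{proof}
Put $m:=\bE|y|^r$ and
$$
J:=\bE\big(|y|^{r-2}y\phi\big),\quad
\mu:=\bE\big(|y|^{r-2}|y_x|^2\big),\quad
\nu:=\bE\big(|y|^{r-2}(|\phi|^2+|\psi|^2)\big).
$$
The Cauchy--Schwarz inequality gives $|m_x|\le r\sqrt{m\mu}$ and $|J|\le\sqrt{m\nu}$.

For fixed $x$, apply It\^o's formula to $|y|^r$; if $\psi=0$, use the ordinary chain rule. The stochastic integral has a bounded integrand and hence mean zero. Thus
\begin{align*}
\partial_sm
&=r\,\bE\big(|y|^{r-2}y\,(\sigma\Delta y+\Div\phi)\big)+\tfrac12r(r-1)\,\bE\big(|y|^{r-2}|\psi|^2\big)\\
&=\Div(\sigma m_x+rJ)+r(r-1)\,\bE\Big(|y|^{r-2}\big(-\sigma|y_x|^2-y_x\cdot\phi+\tfrac12|\psi|^2\big)\Big)\\
&\le\Div(\sigma m_x+rJ)+r(r-1)\big(-c\mu+\sqrt{\mu\nu}+\tfrac12\nu\big).
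\end{align*}
Multiply by $(m+\delta)^\theta$, where $\theta:=p/r-1\ge0$ and $\delta>0$, and integrate in $x$. After integration by parts, the divergence term contributes
$$
-\theta\int(m+\delta)^{\theta-1}\big(\sigma|m_x|^2+r\,m_x\cdot J\big)\,dx
\le\theta r^2\int(m+\delta)^\theta\sqrt{\mu\nu}\,dx.
$$
By Young's inequality, both multiples of $\sqrt{\mu\nu}$ are absorbed by $-cr(r-1)\mu$ at the cost of a multiple of $\nu$. Integrating in time, we obtain
$$
\frac rp\int\big((m(t)+\delta)^{p/r}-\delta^{p/r}\big)\,dx\le N\int_0^t\!\!\int(m+\delta)^\theta\nu\,dx\,ds.
$$
Since $m^\theta=[y]^{p-r}$, the assertion follows as $\delta\downarrow0$.
\end{proof}

The second inequality bounds the total dissipation along the random flow of Section 3. Here the weight $[z]^{p-r}$ is replaced by a larger one, built from a non-random solution of the heat equation.

\begin{lemma}\label{lem dissipation}
Let $b$ be as in Section 3, $s\in[0,T)$, and let $h(\omega,x)$ be a regular $\fR^n$-valued field. Then $z(t):=P^b_{s,t}h$ satisfies
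$$
\int_s^T\cE\big(z(t),z_x(t)\big)\,dt\le N\|h\|_{p,r}^p.
$$
\end{lemma}

\begin{proof}
Let $U(t):=\gamma_{K(t-s)I}*[h]$. Then $\partial_tU=K\Delta U$, $U(s)=[h]$, and $[z]\le NU$ by \eqref{comparison}. The function $[h]$ is Lipschitz with $|[h]_x|\le[h_x]$. Hence $U$ and $U_x$ are bounded and rapidly decreasing in $x$, uniformly in $t\in(s,T]$. Testing the equation for $U$ with $pU^{p-1}$ gives
\begin{equation}\label{scalar}
Kp(p-1)\int_s^T\!\!\int U^{p-2}|U_x|^2\,dx\,dt\le\int[h]^p\,dx=\|h\|_{p,r}^p.
\end{equation}

Put $q:=p-r\ge0$ and $V:=U+\delta$ with $\delta>0$. For fixed $\omega$ and almost every $t>s$, \eqref{flow} and integration by parts yield
\begin{align*}
\frac d{dt}\int V^q|z|^r\,dx
={}&-r\int V^q\,b^{ij}\big(|z|^{r-2}z\big)_{x^i}\cdot z_{x^j}\,dx\\
&-qr\int V^{q-1}(K\delta^{ij}+b^{ij})\,U_{x^i}\,|z|^{r-2}z\cdot z_{x^j}\,dx\\
&-Kq(q-1)\int V^{q-2}|U_x|^2|z|^r\,dx,
\end{align*}
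where $\delta^{ij}$ is the Kronecker symbol. The Jacobian matrix of $z\mapsto|z|^{r-2}z$ is symmetric and at least $|z|^{r-2}I$, so
$$
b^{ij}\big(|z|^{r-2}z\big)_{x^i}\cdot z_{x^j}\ge c\,|z|^{r-2}|z_x|^2.
$$
The second integrand is at most $2KV^{q-1}|U_x||z|^{r-1}|z_x|$ in absolute value. Young's inequality therefore gives
$$
\frac d{dt}\int V^q|z|^r\,dx+\frac{cr}2\int V^q|z|^{r-2}|z_x|^2\,dx\le N\int V^{q-2}|U_x|^2|z|^r\,dx.
$$
Integrate in $t$ and take expectations, recalling that $V$ is non-random. Using $[z]^q\le NV^q$ on the left and $\bE|z|^r\le NV^r$ on the right, we get
$$
\int_s^T\cE(z,z_x)\,dt\le N\int([h]+\delta)^q[h]^r\,dx+N\int_s^T\!\!\int V^{p-2}|U_x|^2\,dx\,dt.
$$
Let $\delta\downarrow0$ by dominated convergence and apply \eqref{scalar}.
\end{proof}

\section{The maximal regularity moment estimate for smooth data}

We call $g=(g^1,g^2,\dots)$ \emph{elementary} if only finitely many $g^k$ are nonzero and each is a finite sum of products $\eta(\omega,t)\varphi(x)$, where $\varphi\in C_c^\infty(\fR^d)$, $\eta$ is predictable, and both $\eta$ and $\int_0^t\eta\,dw^k_s$ are bounded in $(\omega,t)$.

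\begin{theorem}\label{thm smooth}
For regular $f$ and elementary $g$, there is a regular field $u$, depending linearly on $(f,g)$, that satisfies \eqref{main eqn} for each $x$ and obeys
$$
\|u_{xx}\|_\bL\le N\big(\|f\|_\bL+\|g_x\|_\bL\big),\qquad
\|u\|_\bL\le NT\big(\|f\|_\bL+\|g_x\|_\bL\big)+N\sqrt T\,\|g\|_\bL.
$$
\end{theorem}

\begin{proof}
In Steps 1 and 2 we assume that one of the following holds:
$$
\text{(A)}\quad g=0;\qquad\qquad\text{(B)}\quad a=I\ \text{ and }\ f=0.
$$

\smallskip
\noindent{\bf Step 1} (The solution). The field $M(t):=\int_0^tg^k\,dw^k_s$ is a finite sum of bounded continuous martingales multiplied by test functions. Hence
$$
u(t):=M(t)+\int_0^tP^a_{s,t}\big(f(s)+a^{ij}(s)M_{x^ix^j}(s)\big)\,ds
$$
is regular. By \eqref{flow}, $\partial_t(u-M)=a^{ij}u_{x^ix^j}+f$, which is \eqref{main eqn}.

In case (A), \eqref{comparison} gives $\|u(t)\|_{p,r}\le N\int_0^t\|f(s)\|_{p,r}\,ds$, so $\|u\|_\bL\le NT\|f\|_\bL$. In case (B), $u$ is predictable. Lemma \ref{lem energy} with $\sigma=1$, followed by \eqref{holder} and H\"older's inequality in time, gives $\|u(t)\|_{p,r}^p\le N\|u\|_\bL^{p-2}\|g\|_\bL^2$. Integrating in $t$, we get $\|u\|_\bL\le N\sqrt T\|g\|_\bL$.

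\smallskip
\noindent{\bf Step 2} (Second derivatives). Fix $i,j$ and put
$$
v:=u_{x^ix^j},\qquad F:=(f,g_{x^j}),\qquad b:=a-cI,
$$
so that $cI\le b\le KI$. Fix $t\le T$ and let $y(s):=P^b_{s,t}v(s)$ for $s\in[0,t]$. Then $y(0)=0$ and $y(t)=v(t)$. The field $u-M$ has a regular time derivative and $M$ has the finite form described above, so the usual product rule applies to $y$. By the second identity in \eqref{flow} and $a-b=cI$,
$$
dy=\Big(c\Delta y+\big((P^b_{s,t}f(s))_{x^i}\big)_{x^j}\Big)\,ds+\big(P^b_{s,t}g^k_{x^j}(s)\big)_{x^i}\,dw^k_s.
$$
In case (A) there is no stochastic term. In case (B) the operator $P^b_{s,t}$ is non-random, so all fields are predictable. Thus Lemma \ref{lem energy} applies in both cases, with $|(\phi,\psi)|=|(P^b_{s,t}F(s))_{x^i}|$.

For $\lambda>0$, consider the vector field
$$
z(s,t):=P^b_{s,t}\big(v(s),\lambda F(s)\big).
$$
We have $|y(s)|\le|z(s,t)|$ and $|(\phi(s),\psi(s))|\le\lambda^{-1}|z_x(s,t)|$. By Lemma \ref{lem energy} and the monotonicity of $\cE$,
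$$
\|v(t)\|_{p,r}^p\le N\lambda^{-2}\int_0^t\cE\big(z(s,t),z_x(s,t)\big)\,ds.
$$
Integrate in $t$, change the order of integration, and apply Lemma \ref{lem dissipation} for each $s$:
\begin{align*}
\|v\|_\bL^p
&\le N\lambda^{-2}\int_0^T\!\!\int_s^T\cE\big(z(s,t),z_x(s,t)\big)\,dt\,ds\\
&\le N\lambda^{-2}\int_0^T\big\|\big(v(s),\lambda F(s)\big)\big\|_{p,r}^p\,ds
\le N_0\lambda^{-2}\big(\|v\|_\bL^p+\lambda^p\|F\|_\bL^p\big).
\end{align*}
Here $N_0=N_0(d,p,r,\kappa,K)$, and $\|v\|_\bL<\infty$ because $v$ is regular. The choice $\lambda^2=2N_0$ gives $\|v\|_\bL\le N\|F\|_\bL$.

\smallskip
\noindent{\bf Step 3} (General case). Let $u^1$ be the solution of $du^1=\Delta u^1dt+g^kdw^k_t$ given by case (B). Let $u^2$ be the solution given by case (A) for the regular free term $f+a^{ij}u^1_{x^ix^j}-\Delta u^1$, whose $\bL$-norm is at most $\|f\|_\bL+N\|g_x\|_\bL$. Then $u:=u^1+u^2$ has all the stated properties.
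\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main thm}]
{\bf Step 1} (Density). By dominated convergence, any $g\in\tilde\bL_{p,r}(T,l_2)$ is a limit of bounded predictable fields with bounded support in $x$ and finitely many nonzero components. These components lie in $L_p(\Omega\times(0,T)\times\fR^d,\cP\otimes\cB(\fR^d))$, whose norm dominates $\|\cdot\|_\bL$ because $r\le p$. In that space, finite sums of products $\eta\varphi$ with bounded predictable $\eta$ and $\varphi\in C_c^\infty(\fR^d)$ are dense. Such an approximation becomes elementary after multiplication by $1_{t\le\tau_R}$, where $\tau_R$ is the first time one of the finitely many integrals $\int_0^t\eta\,dw^k_s$ reaches $R$ in absolute value. Letting $R\to\infty$, we see that elementary fields are dense in $\tilde\bL_{p,r}(T,l_2)$. The same argument without stopping shows that regular fields are dense in $\bL_{p,r}(T)$, and predictable regular fields in $\tilde\bL_{p,r}(T)$.

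Mollification in $x$ with a $C_c^\infty$ kernel preserves elementary fields and is bounded from $\bL_{p,r}$ to $\bH^1_{p,r}$. As the kernel shrinks, it converges strongly to the identity on $\bH^1_{p,r}$. Hence elementary fields are also dense in $\tilde\bH^1_{p,r}(T,l_2)$.

\smallskip
\noindent{\bf Step 2} (Existence). Take regular $f_n\to f$ in $\bL_{p,r}(T)$ and elementary $g_n\to g$ in $\bH^1_{p,r}(T,l_2)$. By Theorem \ref{thm smooth} and linearity, the corresponding solutions $u_n$ converge in $\bH^2_{p,r}(T)$ to a field $u$ that satisfies \eqref{est 1} and \eqref{est 2}.

Let $\zeta(x):=(1+|x|^2)^{-d}$ and $H:=L_2(\fR^d,\zeta\,dx)$. Since $p,r\ge2$, H\"older's inequality gives, for scalar or $l_2$-valued $h$,
\begin{equation}\label{embedding}
\bE\int_0^T\!\!\int|h|^2\zeta\,dx\,dt\le N(d,p,T)\|h\|_\bL^2.
\end{equation}
Consequently,
$$
\bar u(t):=\int_0^t\big(a^{ij}u_{x^ix^j}+f\big)\,ds+\int_0^tg^k\,dw^k_s
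$$
is a continuous $H$-valued process. The equation for $u_n$, \eqref{embedding}, and It\^o's isometry show that $u_n\to\bar u$ in $L_2(\Omega\times(0,T);H)$. Thus $\bar u$ is a modification of $u$. Taking its inner product in $H$ with $\varphi/\zeta$ gives \eqref{weak}.

\smallskip
\noindent{\bf Step 3} (Uniqueness). Let $u$ be the difference of two solutions. Use \eqref{embedding}, and \eqref{weak} for a countable dense family of test functions. For almost every $\omega$, we find that $u,u_{x^ix^j}\in L_2((0,T);H)$ and $u(t)=\int_0^ta^{ij}u_{x^ix^j}\,ds$ in $H$ for almost every $t$.

At almost every time, $2u\,a^{ij}u_{x^ix^j}\le a^{ij}(u^2)_{x^ix^j}$ in the sense of distributions. This is clear for smooth functions and follows in general by mollification. Test it with $\zeta_R:=\zeta\chi(\cdot/R)$, where $0\le\chi\in C_c^\infty(\fR^d)$ and $\chi(0)=1$. Since $|(\zeta_R)_{xx}|\le N\zeta$ for $R\ge1$, letting $R\to\infty$ gives
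$$
\|u(t)\|_H^2=2\int_0^t\!\!\int u\,a^{ij}u_{x^ix^j}\,\zeta\,dx\,ds\le N\int_0^t\|u(s)\|_H^2\,ds.
$$
By Gronwall's inequality, $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In Step 2 above, choose the $f_n$ predictable. Then the $u_n$ are predictable as well. It\^o's formula and the chain rule show that the identities
\begin{align*}
\partial_tm&=r\,\bE\big(|u|^{r-2}u\,(a^{ij}u_{x^ix^j}+f)\big)+\tfrac12r(r-1)\,\bE\big(|u|^{r-2}|g|^2\big),\\
m_{x^ix^j}&=r\,\bE\big(|u|^{r-2}u\,u_{x^ix^j}\big)+r(r-1)\,\bE\big(|u|^{r-2}u_{x^i}u_{x^j}\big)
\end{align*}
hold for $(u_n,f_n,g_n)$. Taylor's formula along unit coordinate segments and Minkowski's inequality give $\|h_x\|_\bL\le N\|h\|_{\bH^2_{p,r}(T)}$. Hence $X_n:=(u_n,(u_n)_x,(u_n)_{xx},f_n,g_n)$ converges in $\bL_{p,r}$. A subsequence converges almost everywhere and has a majorant in $\bL_{p,r}$. The moment $\bE|u_n|^r$ and the corresponding right-hand sides above are bounded by $N[X_n]^r$, so along this subsequence they converge in $L_{p/r}$ by dominated convergence. The identities therefore hold for $u$, and \eqref{est 1} gives the bound.
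\end{proof}

\begin{remark}\label{rmk adapted}
Corollary \ref{cor} can fail for non-predictable $f$. Let $r=2$, $p>4$, and $0\ne\varphi\in C_c^\infty(\fR^d)$. Choose a non-random $h\in L_2(0,T)$ that is not in $L_{p/2}(T/2,T)$, and put $\xi:=\int_0^Th\,dw^1_s$. Then $u:=(w^1_t+t\xi)\varphi$ solves \eqref{main eqn} with $a=I$, $f=\xi\varphi-\Delta u$, and $g=(\varphi,0,\dots)$, and these data satisfy the assumptions of Theorem \ref{main thm}. However, the time derivative of
$$
\bE|u|^2=\Big(t+2t\int_0^th\,ds+t^2\,\bE\xi^2\Big)\varphi^2
$$
is not in $L_{p/2}((0,T)\times\fR^d)$.
\end{remark}

\end{document}
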